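\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{A short proof of the first order correction to a discrete harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Kennedy studied the exit distribution, from an analytic planar domain, of the random walk whose steps are uniform in a disk of radius $h$. They proved that its difference from harmonic measure, divided by $h$, converges to an explicit density when tested against $C^{2+\alpha}$ functions. We give a short, self-contained proof of this theorem, including the explicit formula, for all $C^2$ test functions. The powers of the Riemann map are exact martingales for the walk. This reduces the problem to the mean overshoot of a one-dimensional walk, which we find from a convolution identity. No estimate of a Green's function or potential kernel is needed.
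\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mathbb{C}$ be a bounded simply connected domain containing $0$. The \textit{(continuous) harmonic measure} $\omega(0,\cdot;D)$ is the law of the point at which a Brownian motion started at $0$ leaves $D$. Replacing the Brownian motion by a random walk with steps of size $h$ gives a discrete approximation to this measure. Jiang and Kennedy \cite{JK} found the error term of order $h$ for the following walk, and our purpose is to give a short proof of their result.

\smallskip
\noindent{\bf The continuous-state random walk:} Let $X_1,X_2,\dots$ be independent and uniform in the unit disk $\mathbb{D}$, and put $S_n=S_0+h(X_1+\dots+X_n)$. We write $E^z$ for expectation when $S_0=z$.
\smallskip

Let $T=\min\{n\geq0:S_n\notin D\}$, and let $Z$ be the point of $\partial D$ nearest to $S_T$. The \textit{discrete harmonic measure} $\omega_h(0,\cdot;D)$ is the law of $Z$ when $S_0=0$.

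We assume that $\partial D$ is \textit{analytic}: near each boundary point, $D$ is the image of the upper half of $\mathbb{D}$ under a univalent map of $\mathbb{D}$. Then $Z$ is well defined for small $h$, and a conformal map $\psi:D\to\mathbb{D}$ with $\psi(0)=0$ extends across $\partial D$ (see Section \ref{secboundary}). For $2\pi$-periodic $F$ write $\widehat F(k)=\frac1{2\pi}\int_0^{2\pi}F(\theta)e^{-ik\theta}d\theta$. Put
\begin{equation}\label{eqrho}
m(\theta)=|\psi'(\psi^{-1}(e^{i\theta}))|,\qquad
\rho(\phi)=\frac1{4\pi^2}\int_0^{2\pi}\frac{m(\theta)-m(\phi)-m'(\phi)\sin(\theta-\phi)}{1-\cos(\theta-\phi)}\,d\theta .
\end{equation}
Finally, start the walk with $h=1$ at $iy$, where $y>0$, and let $v(y)$ be its expected distance from the real axis when it first leaves the upper half-plane. Set
\begin{equation}\label{eqK}
K=\frac{16}{45\pi}+\frac8\pi\int_0^{\pi/2}\Big(\sin^2\theta-\frac{\sin^4\theta}{3}-\theta\cos\theta\sin\theta\Big)v(\cos\theta)\,d\theta .
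\end{equation}

\begin{theorem}[Jiang and Kennedy]\label{thm}
Let $D$ be a bounded simply connected Jordan domain with analytic boundary, and let $0\in D$. The formula $\sigma_D(\psi^{-1}(e^{i\phi}))=Km(\phi)\rho(\phi)$ defines a bounded continuous function on $\partial D$, and
\begin{equation}\label{eqmain}
\lim_{h\downarrow0}\frac{\int_{\partial D}g(\xi)\,\omega_h(0,|d\xi|;D)-\int_{\partial D}g(\xi)\,\omega(0,|d\xi|;D)}{h}
=\int_{\partial D}g(z)\sigma_D(z)\,|dz|
\end{equation}
for every $g$ on $\partial D$ that is $C^2$ with respect to arc length. In particular, \eqref{eqmain} holds for $g\in C^{2+\alpha}(\partial D)$, $\alpha>0$, which is the class treated in \cite{JK}.
\end{theorem}

The proof has two steps. We first treat the test functions $g=\psi^k$.

\begin{proposition}\label{prop}
Let $D$ be as in Theorem \ref{thm}, and put $c_h(k)=E^0[\psi(Z)^k]$ for $k\in\mathbb{Z}$. There are $C,h_0>0$, depending only on $D$, such that for every $k\neq0$
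\[
|c_h(k)|\leq C|k|h\quad(0<h<h_0),\qquad\qquad
\lim_{h\downarrow0}\frac{c_h(k)}h=-K|k|\,\widehat m(-k).
\]
\end{proposition}

The second step is to expand a general $g$ in these functions and sum.

\begin{remark}
Lemma \ref{lemline} below shows that $K=\lim_{y\to\infty}v(y)$, as conjectured in \cite[Remark 4]{JK}.
\end{remark}

The proof in \cite{JK} writes the error as an integral of the Green's function of the walk over a boundary layer. To evaluate that integral it needs an expansion of the potential kernel, two approximations of the Green's function, a Beurling estimate, and boundary regularity for the Dirichlet problem. We use none of these. Kennedy \cite{Ken} conjectured that the same density governs several lattice models after averaging over rotations. Wang, Xiang and Zou \cite{WXZ} extended the theorem to bounded rotationally invariant steps in $\mathbb{R}^d$. We have seen only the abstract of their paper, and claim no priority for the identity in the remark.

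Expressing a first order correction through the overshoot of the boundary is an established idea. It goes back to Siegmund \cite{Sie}, and was developed by Keener \cite{Kee} for curved boundaries in one dimension and by Gobet and Menozzi \cite{GM} for Euler schemes of diffusions. A similar expansion underlies the heuristic in \cite[Section 2]{Ken}. Lemma \ref{lemexit} is a counterpart, for our walk, of the asymptotic independence of overshoot and exit point proved in \cite{GM}. Its proof stops the walk slightly before the boundary, a device due to Hogan (see the account in \cite[Section 1]{Kee}). The existence of $\lim v(y)$ is classical renewal theory \cite[Chapters XI and XII]{Fel}. We prove it directly, using an analogue of the $K$-integral of radiative transfer \cite{Cha}, since this also gives \eqref{eqK}. What makes the present proof short is that the martingales $\psi(S_n)^k$ are exact, so there are no errors to sum along the path. The overshoot is then needed only to leading order, and bounded convergence is enough to find it.

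Section \ref{secpre} fixes notation and treats the walk on a half-line. Proposition \ref{prop} is proved in Section \ref{secprop}, and Theorem \ref{thm} in Section \ref{secdensity}.

\section{Preliminaries}\label{secpre}

\subsection{The boundary}\label{secboundary}
We use two textbook facts about domains bounded by an analytic Jordan curve. First, by Schwarz reflection, $\psi$ extends to a conformal map of a neighborhood of $\overline D$ which takes $\partial D$ onto $\partial\mathbb{D}$ \cite[Section 3.1]{Pom}. In particular $m$ is smooth and positive. Second, let $d$ be the signed distance to $\partial D$, positive in $D$, and let $\mathbf{n}_\xi$ be the inward unit normal at $\xi\in\partial D$. The function $d$ is $1$-Lipschitz. In a neighborhood of $\partial D$ the nearest boundary point is unique and $d$ is $C^1$, with $\nabla d(\xi)=\mathbf{n}_\xi$ for $\xi\in\partial D$ \cite[Section 14.6]{GT}.

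For a walk started in $D$, define the \textit{overshoot} $R=-d(S_T)/h$. Then
\begin{equation}\label{eqR}
S_T=Z-hR\,\mathbf{n}_Z,\qquad 0\leq R\leq1 .
\end{equation}

\subsection{The walk on a half-line}
The component of $X_1$ in any fixed direction has the density $p(t)=\frac2\pi\sqrt{1-t^2}$ on $[-1,1]$, with variance $1/4$. Let $W_n$ be a random walk with this step density and $W_0=0$. Being symmetric and nondegenerate, it is almost surely unbounded below. Hence $T$ and $\tau_y=\min\{n\geq0:y+W_n\leq0\}$ are almost surely finite. We have
\[
v(y)=-E[y+W_{\tau_y}]
\]
for $y>0$, and we use this formula to define $v(y)=-y$ for $y\leq0$. Then $0\leq v\leq1$ on $[-1,\infty)$, and conditioning on the first step gives $p*v=v$ on $(0,\infty)$.

\begin{lemma}\label{lemline}
As $y\to\infty$, $v(y)$ converges to the constant $K$ in \eqref{eqK}.
\end{lemma}

\begin{proof}
Let $q(t)=\int_{|t|}^1(s-|t|)p(s)\,ds$ for $|t|\leq1$, and $q(t)=0$ otherwise. Then
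\[
q''=p-\delta_0,\qquad \int_{\mathbb{R}}q(t)\,dt=\int_0^1s^2p(s)\,ds=\frac18,\qquad 0\leq 2q\leq p .
\]
The first identity is in the sense of distributions, and the last inequality holds because $p$ decreases on $[0,1]$.

On $(0,\infty)$ we have $(q*v)''=p*v-v=0$. So the continuous function $q*v$ is affine on $[0,\infty)$. It is also bounded there, and is therefore equal to the constant
\[
(q*v)(0)=\int_0^1\big(t+v(t)\big)q(t)\,dt=\frac K8 .
\]
For the last equality, note that $\int_0^1tq(t)\,dt=\frac16\int_0^1s^3p(s)\,ds=\frac2{45\pi}$. In the term containing $v$, substitute $t=\cos\theta$ and use $\pi q(\cos\theta)=\sin\theta-\frac13\sin^3\theta-\theta\cos\theta$.

Thus $w=v-K$ satisfies both $p*w=w$ and $q*w=0$ on $(0,\infty)$, and so
\[
w=(p-2q)*w\quad\text{on }(0,\infty).
\]
The kernel $p-2q$ is nonnegative, is supported in $[-1,1]$, and has integral $3/4$. Therefore $\limsup_{y\to\infty}|w(y)|\leq\frac34\limsup_{y\to\infty}|w(y)|$. Since $w$ is bounded on $(0,\infty)$, it tends to $0$.
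\end{proof}

\section{Proof of Proposition \ref{prop}}\label{secprop}

\subsection{The overshoot and the exit point}
We show that in the limit the overshoot may be replaced by the constant $K$.

\begin{lemma}\label{lemexit}
For every continuous $F:\partial D\to\mathbb{C}$,
\[
\lim_{h\downarrow0}E^0[(R-K)F(Z)]=0 .
\]
\end{lemma}

\begin{proof}
Put $u_h(z)=E^z[(R-K)F(Z)]$ for $z\in D$, and fix $L\geq1$. The quantity $d(S_n)$ changes by at most $h$ in one step. So, for small $h$, the walk from $0$ must visit the layer $\{Lh\leq d\leq(L+1)h\}$ before it leaves $D$. By the strong Markov property, $u_h(0)$ is an average of values of $u_h$ on this layer. Hence the layer contains a point $z_h$ with $|u_h(0)|\leq|u_h(z_h)|$.

Let $h\downarrow0$ along a sequence on which $|u_h(0)|$ tends to its upper limit. After passing to a subsequence, we may assume that
\[
z_h\to\xi\in\partial D,\qquad d(z_h)/h\to y\in[L,L+1].
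\]
Use the same $X_j$ for all $h$, so that the walk from $z_h$ is $S_n=z_h+h(X_1+\dots+X_n)$. Since $d$ is $C^1$ near $\xi$, for each fixed $n$ we have
\[
\frac{d(S_n)}h\longrightarrow y+W_n,\qquad\text{where } W_n=(X_1+\dots+X_n)\cdot\mathbf{n}_\xi
\]
is a walk with step density $p$. Almost surely $\tau_y$ is finite, $y+W_n>0$ for $n<\tau_y$, and $y+W_{\tau_y}<0$. These are finitely many strict inequalities, so $T=\tau_y$ for all sufficiently small $h$ in the sequence. It follows that, almost surely, $R\to-(y+W_{\tau_y})$ and $Z\to\xi$. By bounded convergence, $u_h(z_h)\to(v(y)-K)F(\xi)$. We conclude that
\[
\limsup_{h\downarrow0}|u_h(0)|\leq\|F\|_\infty\sup_{y\geq L}|v(y)-K| .
\]
By Lemma \ref{lemline}, the right side tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

\begin{proof}
Since $c_h(-k)=\overline{c_h(k)}$ and $m$ is real, we may assume $k\geq1$. Choose $h_0$ so small that $Z$ is well defined for $h<h_0$ and $\psi$ is holomorphic in a neighborhood of $\{d\geq-h_0\}$. By the mean value property on disks, $\psi(S_{n\wedge T})^k$ is a bounded martingale. Hence
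\begin{equation}\label{eqmart}
E^0[\psi(S_T)^k]=\psi(0)^k=0 .
\end{equation}

Write $\psi(Z)=e^{i\Theta}$. The map $\psi$ takes inward normals to inward normals, so $\psi'(Z)\mathbf{n}_Z=-m(\Theta)e^{i\Theta}$. Taylor's formula and \eqref{eqR} give
\[
\psi(S_T)=e^{i\Theta}(1+h\eta),\qquad \eta=R\,m(\Theta)+O(h).
\]
The error bound depends only on $D$, and so $|\eta|\leq A$ for a constant $A=A(D)$. Now \eqref{eqmart} becomes
\begin{equation}\label{eqc}
c_h(k)=-E^0\Big[e^{ik\Theta}\big((1+h\eta)^k-1\big)\Big].
\end{equation}
If $kh\leq1$, this gives $|c_h(k)|\leq e^{Akh}-1\leq e^Akh$. If $kh>1$, then $|c_h(k)|\leq1<kh$. The first assertion follows, with $C=e^A$.

In particular $E^0[e^{ik\Theta}]\to0$ for every $k\neq0$. As trigonometric polynomials are dense in $C(\partial\mathbb{D})$, the law of $e^{i\Theta}$ converges weakly to the uniform distribution. For fixed $k$, we apply \eqref{eqc}, then Lemma \ref{lemexit} with $F=|\psi'|\psi^k$, and then this weak convergence:
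\begin{align*}
\frac{c_h(k)}h&=-k\,E^0\big[R\,m(\Theta)e^{ik\Theta}\big]+o(1)\\
&=-Kk\,E^0\big[m(\Theta)e^{ik\Theta}\big]+o(1)=-Kk\,\widehat m(-k)+o(1).\qedhere
\end{align*}
\end{proof}

\section{Proof of the formula for the limiting density}\label{secdensity}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $G(\phi)=g(\psi^{-1}(e^{i\phi}))$. This function is $C^2$, so $\sum_k|k||\widehat G(k)|<\infty$ by the Cauchy--Schwarz inequality and Parseval's identity for $G''$. The integral of $g$ against $\omega_h$ is $\sum_k\widehat G(k)c_h(k)$, where $c_h(0)=1$. The integral of $g$ against $\omega$ is $\widehat G(0)$, by conformal invariance of harmonic measure. By Proposition \ref{prop} and dominated convergence, the left side of \eqref{eqmain} is
\begin{equation}\label{eqlimit}
\lim_{h\downarrow0}\sum_{k\neq0}\widehat G(k)\frac{c_h(k)}h=-K\sum_k|k|\,\widehat G(k)\,\widehat m(-k).
\end{equation}

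It remains to compare this with the function $\rho$ in \eqref{eqrho}. Put $\theta=\phi+t$ there and insert the Fourier series of $m$, whose coefficients decay faster than any power. Since $|e^{ikt}-1-ik\sin t|=O(k^2t^2)$ uniformly for $|t|\leq\pi$, we may integrate term by term:
\[
\rho(\phi)=\frac1{4\pi^2}\sum_k\widehat m(k)e^{ik\phi}\int_{-\pi}^{\pi}\frac{e^{ikt}-1-ik\sin t}{1-\cos t}\,dt
=-\frac1{2\pi}\sum_k|k|\,\widehat m(k)e^{ik\phi}.
\]
Indeed, the imaginary part of the integrand is odd, and its real part is $-\big|\sum_{0\leq j<|k|}e^{ijt}\big|^2$, which has integral $-2\pi|k|$. Thus $\rho$ is smooth, and $\sigma_D$ is bounded and continuous. Finally, $d\phi=m(\phi)|dz|$ when $z=\psi^{-1}(e^{i\phi})$, so the right side of \eqref{eqlimit} equals
\[
K\int_0^{2\pi}G(\phi)\rho(\phi)\,d\phi=\int_{\partial D}g(z)\sigma_D(z)\,|dz|.\qedhere
\]
\end{proof}

\begin{remark}
The harmonic extension $f$ of $g$ is given by $f(\psi^{-1}(re^{i\phi}))=\sum_k\widehat G(k)r^{|k|}e^{ik\phi}$. Its inward normal derivative is $-m(\phi)\sum_k|k|\widehat G(k)e^{ik\phi}$. So the limit \eqref{eqlimit} can also be written as $K\int_{\partial D}\frac{\partial f}{\partial\mathbf{n}_z}(z)\,\omega(0,|dz|;D)$, which recovers \cite[Proposition 1]{JK}.
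\end{remark}

\end{document}
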